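# Inapproximability After Symmetry Breaking in Two-Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

For anti-ferromagnetic two-spin systems on regular graphs, approximating the partition function $Z$ becomes hard at the uniqueness threshold of the infinite tree. We locate the computational transition without assuming regularity. Consider any family of bounded-degree two-spin systems that is closed under graph covers. Degrees, fields and interactions may vary from place to place, and interactions may have either sign. We prove a dichotomy for the members of large girth. Either $\ln Z$ equals the Bethe free energy up to $o(n)$ and can be approximated within $\epsilon n$ in linear time, or there is a constant $c>0$ such that, for every girth, approximating $Z$ within a factor $e^{cn}$ is NP-hard under randomized reductions.

The two cases are separated by the breaking of a symmetry on a ferromagnetic double cover. Symmetry breaking implies non-uniqueness, but the converse fails, even for the hardcore model on non-bipartite graphs.

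## 1 Introduction

A *two-spin system* $G$ is a finite graph $(V,E)$ with a weight $\lambda_v>0$ on each vertex and a $2\times2$ matrix $A_e$ on each edge. Parallel edges are allowed and loops are not. Its partition function is

$$Z(G)=\sum_{x\in\{0,1\}^V}\ \prod_{v\in V}\lambda_v^{x_v}\prod_{e=uv\in E}A_e(x_u,x_v).$$

We assume that all entries of $A_e$ are positive, except that $A_e(1,1)$ may vanish. This covers the Ising and hardcore models. We also assume $\det A_e\ne0$, since a singular matrix only contributes vertex weights. An edge is *ferromagnetic* if $\det A_e>0$ and *anti-ferromagnetic* otherwise. Throughout, weights and matrices come from a fixed finite set $\Gamma$, degrees are at most a fixed $\Delta$, and $n=|V|$.

Suppose first that the graph is $d$-regular and all edges carry the same anti-ferromagnetic matrix. If the Gibbs measure on the $d$-regular tree is unique, with some slack, then $Z$ has an FPTAS [Wei06, SST14, LLY13]. Sly [Sly10] proved matching hardness for the hardcore model just above the threshold. Cai, Chen, Guo and Lu [CCGL12] proved hardness for a wide range of matrices, at degrees within a constant factor of the threshold. Sly and Sun [SS14] then showed that throughout the non-uniqueness region even a factor $e^{cn}$ is NP-hard; see also [GŠV16]. Galanis, Štefankovič and Vigoda [GŠV15] extended the method to more spins.

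These results use the homogeneity of the tree. They do not say what happens for a prescribed pattern of unequal degrees, for non-uniform fields, or for a mixture of signs. Uniqueness is unlikely to be the general answer, since Liu and Yin [LY26] approximate $Z$ in subexponential time for the bipartite hardcore model and for all ferromagnets, whatever the tree does. We determine what replaces it.

**Covers.** A system $G$ *covers* $H$ if there is a map $G\to H$ that preserves weights and matrices and is a bijection on the edges at each vertex. It is an *$N$-cover* if every vertex of $H$ has $N$ preimages. Any family specified by local degree rules, such as the $d$-regular graphs, is closed under covers.

The *signed double cover* $\widetilde H$ has two vertices $v^+,v^-$ for each vertex $v$ of $H$. A ferromagnetic edge $uv$ lifts to $u^+v^+$ and $u^-v^-$. An anti-ferromagnetic edge lifts to $u^+v^-$ and $u^-v^+$. To *switch* a vertex is to exchange the names of its two spins. After switching every $v^-$, all edges of $\widetilde H$ are ferromagnetic. We write $\sigma$ for the automorphism that exchanges the two sheets.

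**The Bethe free energy.** Identify $p\in[0,1]$ with a distribution on $\{0,1\}$, and write $\mathrm{Ent}$ for entropy and $I$ for mutual information. Define

$$\Psi_e(p,q)=\max_\pi\big(\mathbf E_\pi\ln A_e-I(\pi)\big),\qquad B(p)=\sum_v\big(\mathrm{Ent}(p_v)+p_v\ln\lambda_v\big)+\sum_{e=uv}\Psi_e(p_u,p_v),$$

where $\pi$ ranges over couplings of $p$ and $q$. Let $\Phi(H)=\max_pB(p)$, and call a maximizer a *phase* of $H$.

Lifting $p$ to both sheets shows that $\Phi(\widetilde H)\ge2\Phi(H)$. We call $H$ **unbroken** if equality holds, and **broken** otherwise. Equivalently, $H$ is broken when no phase of $\widetilde H$ is invariant under $\sigma$.

**Our Results.**

**Theorem 1.** *For every $\epsilon>0$ there is a $g=g(\epsilon,\Gamma,\Delta)$ such that every unbroken system $G$ of girth at least $g$ satisfies $|\ln Z(G)-\Phi(G)|\le\epsilon n$. A deterministic linear-time algorithm approximates $\ln Z(G)$ within $\epsilon n$ on all such systems.*

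**Theorem 2.** *Let $H$ be broken. There is a $c>0$ such that, for every $g$, no randomized polynomial-time algorithm approximates $Z(G)$ within a factor $e^{cn}$ on covers $G$ of $H$ with girth at least $g$, unless NP = RP.*

The constant $c$ does not depend on $g$, so the two theorems are complementary. No boundary case is left over.

**Corollary 1.** *Assume NP $\ne$ RP, and let $\mathcal C$ be a family of systems closed under covers. The following are equivalent.*

1. *Every member of $\mathcal C$ is unbroken.*
2. *For every $\epsilon>0$ there is a $g$ such that $\ln Z$ can be approximated within $\epsilon n$, in randomized polynomial time, on the members of girth at least $g$.*

The same criterion decides when the tree determines the free energy. This statement needs no complexity assumption.

**Corollary 2.** *A system $H$ is unbroken if and only if $\frac1N\ln Z(G_N)$ has the same limit along all sequences of $N$-covers of $H$ with girth tending to infinity. In that case the limit is $\Phi(H)$.*

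Previously, the Bethe formula for arbitrary locally tree-like graphs was known in uniqueness regimes and for the ferromagnetic Ising model in a uniform field [DMS13]. For anti-ferromagnets beyond uniqueness it was known on nearly bipartite regular graphs [SS14].

For regular graphs with one anti-ferromagnetic matrix, being broken amounts to non-uniqueness [SS14], provided the graph is not bipartite. In general the two notions differ.

**Theorem 3.** *If the universal covering tree of a connected system $H$ has a unique Gibbs measure, then $H$ is unbroken. The converse fails for the hardcore model, at every sufficiently large fugacity, on the graph obtained by joining a triangle completely to five independent vertices.*

Our classification concerns approximation within $e^{\epsilon n}$ and graphs of large girth. We do not obtain an FPRAS on the tractable side. Such a scheme would have to handle bipartite graphs in the non-uniqueness region, where known #BIS-hardness results apply [CGG+16].

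**Proof Outline.** Both theorems rest on a *damping lemma*. Write the system in normal form around a phase and multiply all edge correlations by $s<1$. On a ferromagnet, that phase remains optimal and its competitors become strictly worse.

For Theorem 1 we relax $\ln Z$ to a concave program whose variables are functions of random noise. For ferromagnets this relaxation is due to Liu and Yin [LY26], building on an identity of Hazan and Jaakkola [HJ12]. We extend it to both signs in the manner of roof duality [HHS84], and solve it by a local iteration. Fractional values in the solution produce an order parameter on the double cover. The damping lemma forces that parameter to be small, so the solution can be rounded on $G$ itself.

For Theorem 2 we follow the phase-gadget method of [Sly10, SS14, GŠV15], using random covers of $\widetilde H$ as gadgets. There may be many phases, and they may be degenerate. We show that they form a chain and that only the two phases nearest its middle matter. The damping lemma supplies the correlation estimate needed to compute the cost of an uncut edge.

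The ferromagnetic double cover was used by Ruozzi and Jebara [RJ14] to bound partition functions. We also use Ruozzi's inequality [Ruo12], the link between the Bethe free energy and random covers [Von13], and the normal form from loop calculus [CC06].

## 2 Proof of the Main Theorems

Constants $C,c>0$ depend only on $\Gamma$ and $\Delta$ unless stated otherwise. Switching changes neither $Z$ nor $\Phi$. We call a system ferromagnetic if all its edges are.

We need five standard facts. The first four are proved in Appendix B.

**Fact 1.** *We have*

$$\Psi_e(p,q)=\inf_{h,h'}\big(\mathrm{KL}(p\|h)+\mathrm{KL}(q\|h')+\ln h^{\mathsf T}A_eh'\big),$$

*where $h,h'$ range over positive distributions. In the interior of the domain of $\Psi_e$, the minimizer is unique and smooth, and the optimal coupling is proportional to $h(x)A_e(x,y)h'(y)$. For a ferromagnetic system, $B$ is supermodular:*

$$B(p\vee q)+B(p\wedge q)\ge B(p)+B(q).$$

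For an edge $uv$ we denote the minimizers by $h_{u\to v}$ and $h_{v\to u}$, and call them *cavity distributions*. The *message* from $u$ to $v$ is $M_{u\to v}(y)=\sum_xh_{u\to v}(x)A_e(x,y)$. Put $z_e=h_{u\to v}^{\mathsf T}A_eh_{v\to u}$.

**Fact 2.** *Every phase $b$ is an interior stationary point of $B$, with $c\le b_v\le1-c$. For suitable $z_v>0$,*

$$\lambda_v^x\prod_uM_{u\to v}(x)=z_vb_v(x),\qquad b_v(x)=\frac{h_{v\to u}(x)M_{u\to v}(x)}{z_e},\qquad \Phi=\sum_v\ln z_v-\sum_e\ln z_e .\tag{1}$$

*Put $\xi_v=(x_v-b_v)/\sqrt{b_v(1-b_v)}$. Then the weight of a configuration $x$ is*

$$e^{\Phi}\prod_vb_v(x_v)\prod_{e=uv}(1+\rho_e\xi_u\xi_v),\tag{2}$$

*where $|\rho_e|<1$ and $\rho_e$ has the sign of $\det A_e$. The factor $1+\rho_e\xi_u\xi_v$ is at most $C$, and it is at least $c$ unless $x_u=x_v=1$.*

**Fact 3.** *Suppose the vertex weights and matrix entries are bounded above, and all except the entries $A_e(1,1)$ are bounded away from zero. Within this class, changing the entries of one matrix by at most $\eta$ changes $\ln Z$ by $O(\eta)$. In particular, adding or removing an edge changes $\ln Z$ by $O(1)$.*

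**Fact 4.** *Take $N$ copies of each vertex $v$ of a system $(V,E)$. For each edge $e$ at $v$, assign these copies to $N$ slots $(v,e,1),\dots,(v,e,N)$ by an independent uniform bijection. Join the slots by edges according to a fixed perfect matching. For any rule assigning positive distributions $h_{v,e}$ to each $p\in[0,1]^V$,*

$$\mathbf EZ\le(N+1)^{|V|+2|E|}\max_p\exp\Big(N\sum_v\big(\mathrm{Ent}(p_v)+p_v\ln\lambda_v\big)+N\sum_{v,e}\mathrm{KL}(p_v\|h_{v,e})+\sum_{\text{joined slots}}\ln h^{\mathsf T}Ah'\Big).$$

*In particular, a random $N$-cover of $H$ has $\ln\mathbf EZ\le N\Phi(H)+O_H(\ln N)$.*

**Fact 5** (Ruozzi [Ruo12]). *If a system has nonnegative vertex functions and nonnegative matrices of nonnegative determinant, then $\ln Z\ge\Phi$.*

Given a phase $b$ of $G$, let $G_s$ be the system with vertex functions $b_v(\cdot)$ and edge factors $1+s\rho_e\xi_u\xi_v$. Thus $Z(G)=e^{\Phi(G)}Z(G_1)$. Let $G_{s,\delta}$ be $G_s$ with all weights multiplied by $\exp(\delta\sum_v(x_v-b_v))$. The first key lemma is proved in Section 3.

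**Lemma 1** (Damping). *Let $G$ be a ferromagnetic system obtained by switching a system over $\Gamma$, and let $b$ be a phase of $G$.*

1. *$\Phi(G_s)=0$ for all $s\in[0,1]$.*
2. *For all $\eta,\theta\in(0,1)$ there is a $\delta\in(0,1)$, depending only on $\eta,\theta,\Gamma,\Delta$, such that $\Phi(G_{s,\delta})\le\theta\delta|V|$ for some $s\in[1-\eta,1-\eta/2]$.*

Next we define the relaxation, for systems with positive entries. In terms of $\pm1$ spins, the logarithm of the weight has the form

$$f(z)=a_0+\sum_va_vz_v-\sum_{e=uv}J_e|z_u-\varepsilon_ez_v|,\qquad J_e\ge0,\quad \varepsilon_e=\operatorname{sgn}\det A_e .$$

This formula defines a concave function on $[-1,1]^V$.

Give each vertex a time $t_v$, uniform in $[0,1]$, and a noise $L_v$ with $\Pr[L_v>r]=1/(1+e^{2r})$, all independent. Let $\mathcal F_v$ be generated by all the times and by the $L_u$ with $t_u\le t_v$. Following [LY26], a *guide* is a random vector $y\in[-1,1]^V$ such that each $y_v$ is $\mathcal F_v$-measurable. Its value is

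$$P(y)=\mathbf E\Big[f(y)+\sum_vL_vy_v\Big].$$

The second key lemma is proved in Section 4.

**Lemma 2.** *Let all weights and entries lie in $[1/K,K]$. For each $k$ there is a guide $y^G$ for every such $G$ with the following properties, where $\epsilon_1=C(K,\Delta)/\sqrt k$.*

1. *$\ln Z(G)\le P(y^G)+\epsilon_1|V|$.*
2. *$P(y^G)=\sum_v\varphi(v)$, where $\varphi(v)$ depends only on the ball of radius $k+1$ at $v$. Suppose $G$ has girth greater than $2k+3$ and $G'$ is an $N$-cover, possibly switched. Then $P(y^{G'})=N\,P(y^G)$, and a coordinate of $y^{G'}$ over $v$ has the law of $y_v^G$, or of $-y_v^G$ if that vertex is switched.*
3. *Every $\pm1$-valued guide $z$ has $P(z)\le\ln Z(G)$. If $G$ is ferromagnetic, every guide $y$ has $P(y)=\mathbf E_\tau P(z^\tau)$, where $z_v^\tau=\operatorname{sgn}(y_v-\tau)$ and $\tau$ is uniform in $(-1,1)$.*
4. *If $G$ is ferromagnetic and has girth greater than $2k+3$, then $\ln Z(G)\le\Phi(G)+\epsilon_1|V|$.*

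*Proof of Theorem 1.* We choose constants $\eta,\theta,\delta,k$ in this order, and take $g>2k+3$.

Let $b$ be a phase of $G$. Since $G$ is unbroken, the lift of $b$ is a phase of $\widetilde G$. Switch $\widetilde G$ so that it is ferromagnetic, and take $\delta$ and $s$ from Lemma 1 applied to it. All entries of $G_s$ are at least $\eta/2$, so Lemma 2 applies with $K$ depending only on $\eta,\Gamma,\Delta$.

Let $y$ and $\tilde y$ be its guides for $G_s$ and $\widetilde G_s$, so that $P(\tilde y)=2P(y)$. By Lemmas 1 and 2 and Fact 5,

$$-2\epsilon_1n\le\ln Z(\widetilde G_s)-2\epsilon_1n\le P(\tilde y)\le\ln Z(\widetilde G_s)\le2\epsilon_1n .$$

Hence $|P(y)|\le\epsilon_1n$ and $\ln Z(G_s)\le2\epsilon_1n$.

For the lower bound we show that $y$ is nearly integral. On the switched double cover, the values of $b$ at $v^+$ and $v^-$ add up to $1$. The extra factor in $\widetilde G_{s,\delta}$ is therefore $\exp(\frac\delta2\sum z)$, with the sum over all $2n$ vertices. The symmetry $\sigma$ negates $\sum z$, so the fields $\delta$ and $-\delta$ give the same partition function. For the level sets $z^\tau$ of $\tilde y$, Lemmas 1 and 2 give

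$$P(z^\tau)+\frac\delta2\Big|\mathbf E\sum z^\tau\Big|\le\ln Z(\widetilde G_{s,\delta})\le(2\theta\delta+2\epsilon_1)n .\tag{3}$$

The coordinates of $\tilde y$ at $v^+$ and $v^-$ have the laws of $y_v$ and $-y_v$. So for almost every $\tau$,

$$\Big|\mathbf E\sum z^\tau\Big|=2\sum_{v\in V}\Pr\big[|y_v|<|\tau|\big].$$

Averaging (3) over $\tau$ gives

$$\sum_{v\in V}\mathbf E(1-|y_v|)\le(2\theta+4\epsilon_1/\delta)\,n .$$

Round $y$ to the nearest $\pm1$ vector $z$, with ties going to $+1$. This is a guide, and $|z_v-y_v|=1-|y_v|$. By the Lipschitz continuity of $f$, and Cauchy–Schwarz for the noise term,

$$\ln Z(G_s)\ge P(z)\ge-\epsilon_1n-C_\eta n\sqrt{2\theta+4\epsilon_1/\delta}.$$

Finally, Fact 3 gives $|\ln Z(G_1)-\ln Z(G_s)|\le C\eta n$. Taking $\eta$ small, then $\theta$ small, then $k$ large proves $|\ln Z(G)-\Phi(G)|\le\epsilon n$.

The algorithm does not need to know $b$. It replaces each zero entry by a small $\eta'>0$, which preserves the signs of the determinants, and outputs $P(y^{G'})$ for the resulting system $G'$. There are finitely many balls of radius $k+1$, so this takes linear time with a fixed table of approximate values of $\varphi$.

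By Lemma 2, the output is at least $\ln Z(G)-\epsilon_1n$. By Lemma 2 and Fact 3, it is at most

$$\tfrac12\ln Z(\widetilde{G'})\le\tfrac12\ln Z(\widetilde G)+C\eta'n.$$

The system $\widetilde G$ is unbroken, since its own signed double cover consists of two copies of it. The first part of the theorem, applied to $\widetilde G$ and to $G$, gives

$$\tfrac12\ln Z(\widetilde G)\le\Phi(G)+\epsilon n\le\ln Z(G)+2\epsilon n.$$

Choosing $\eta'$ small and $k$ large, and rescaling $\epsilon$, completes the proof. □

We turn to Theorem 2. Some component of $H$ is broken, so we may assume that $H$ is connected. Then $F=\widetilde H$ is also connected, since otherwise it would be two copies of $H$.

We reduce from MAX-CUT. For a cubic graph $Q$ on $m$ vertices, let $u(Q)$ be the least number of edges left uncut by a bipartition. There are constants $\alpha<\alpha'$ such that it is NP-hard to distinguish $u(Q)\le\alpha m$ from $u(Q)\ge\alpha'm$ [BK99].

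**Construction of $G$ from $Q$.** The parameters are $\eta>0$ and $N$, with $\eta N$ an integer. For each vertex $a$ of $Q$ take a copy of $F$, and form vertices and random slots as in Fact 4. We call this the gadget $a$. Each list of $N$ slots has three blocks of size $\eta N$, one reserved for each edge of $Q$ at $a$. For every edge $e=uv$ of $F$:

1. In each gadget, join the $i$th unreserved slots of $(u,e)$ and $(v,e)$, for all $i$.
2. For each edge $aa'$ of $Q$, use the blocks reserved for it. Join the block of $(u,e)$ in $a$ to the block of $(\sigma v,\sigma e)$ in $a'$. Join the block of $(v,e)$ in $a$ to the block of $(\sigma u,\sigma e)$ in $a'$.

Edges of the second kind are called *external*. Since $e$ and $\sigma e$ lie over the same edge of $H$, the result is a cover of $H$ with $n=mN|V(F)|$ vertices. The third key lemma is proved in Section 5.

**Lemma 3.** *There is a $D>0$, depending only on $H$, with the following property. For every $\epsilon>0$, all small enough $\eta>0$, all large enough $N$, and every cubic $Q$:*

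1. *$\ln\mathbf EZ(G)\le mN\Phi(F)-\eta N\big(D\,u(Q)-\epsilon m\big)$.*
2. *With probability at least $0.9$, $\ \ln Z(G)\ge mN\Phi(F)-\eta N\big(D\,u(Q)+\epsilon m\big)$.*

*Proof of Theorem 2.* Put $\epsilon=D(\alpha'-\alpha)/10$, and fix a rational $\eta$ as in Lemma 3. Neither depends on $g$.

We first repair the girth. Expose the neighborhood of a vertex one slot at a time. A cycle appears within distance $g$ with probability $O_g(1/N)$. So with probability at least $0.9$, only $O_g(m)$ edges lie on *short* cycles, meaning cycles of length less than $g$.

Let $uv$ be such an edge. For large $N$ there is an edge $u'v'$ over the same edge of $H$, with $u'$ over the same vertex as $u$, that is at distance more than $g$ from $uv$ and lies on no short cycle. Replace the two edges by $uv'$ and $u'v$. The result is still a cover of $H$, and it has no new short cycle. Indeed, such a cycle would give either a short path between the two old edges or a short cycle through $u'v'$.

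After $O_g(m)$ replacements the girth is at least $g$. By Fact 3, $\ln Z$ has changed by $O_g(m)$.

Now take $N$ large in terms of $g$, and apply Markov's inequality to Lemma 3(1). With probability at least $0.7$, the repaired system satisfies

$$\big|\ln Z-mN\Phi(F)+\eta ND\,u(Q)\big|\le2\epsilon\eta Nm .$$

The two cases of the MAX-CUT problem are then separated by at least $6\epsilon\eta Nm$. An approximation within $e^{cn}$, with $c=2\epsilon\eta/|V(F)|$, distinguishes them. This gives NP $\subseteq$ BPP, and hence NP = RP. □

Corollary 1 follows at once from Theorems 1 and 2.

*Proof of Corollary 2.* Let $H$ be unbroken and let $G$ be an $N$-cover of $H$. Then $\widetilde G$ is an $N$-cover of $\widetilde H$. Switch both so that they are ferromagnetic. Given a phase of $\widetilde G$, sort its $N$ values over each vertex of $\widetilde H$. By supermodularity and the rearrangement inequality, $\Phi(\widetilde G)\le N\Phi(\widetilde H)$. Therefore

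$$2\Phi(G)\le\Phi(\widetilde G)\le2N\Phi(H)\le2\Phi(G),$$

and Theorem 1 applies to $G$.

Now let $H$ be broken. By Fact 5, every $N$-cover of $H$ that is an $(N/2)$-cover of $\widetilde H$ has $\ln Z\ge N\Phi(\widetilde H)/2$. By Fact 4 and the repair above, there are also $N$-covers of any given girth with $\ln Z\le N\Phi(H)+o(N)$. □

## 3 Proof of Lemma 1

We first compare two stationary points $p\ge q$ of a ferromagnetic system. We allow $p$ to be stationary for the system with every $\ln\lambda_v$ increased by $\delta\ge0$.

Let $\ell_v$, $c_{u\to v}$ and $\mu_{u\to v}$ be the differences, $p$ minus $q$, between the log-odds of the marginals, of the cavity distributions and of the messages, respectively. The stationarity equations in (1) give

$$\ell_v=\delta+\sum_u\mu_{u\to v},\qquad \ell_v=c_{v\to u}+\mu_{u\to v},\qquad \mu_{u\to v}=\kappa_{u\to v}\,c_{u\to v},\quad 0<\kappa_{u\to v}<1.\tag{4}$$

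The last relation is the mean value theorem. As a function of the cavity log-odds, the message log-odds has derivative $\Pr[x_u=1\mid x_v=1]-\Pr[x_u=1\mid x_v=0]$, which lies in $(0,1)$.

**Lemma 4.** *Consider any solution of (4) with $\delta\ge0$ and $\ell\ge0$.*

1. *All $c_{u\to v}$ are nonnegative.*
2. *If $\delta=0$ and $\ell\ne0$, then some edge has both $c_{u\to v}>0$ and $c_{v\to u}>0$.*
3. *If $\delta=0$ and the graph is connected, then $\ell$ is either zero everywhere or positive everywhere.*

*Proof.* (1) Suppose $c_{u\to v}<0$. Then $\mu_{v\to u}>\ell_u\ge0$, so $c_{v\to u}>0$ and

$$\ell_v-\ell_u=(c_{v\to u}-\mu_{v\to u})+(\mu_{u\to v}-c_{u\to v})>0 .$$

Also $c_{u\to v}$ equals $\delta$ plus the sum of the other $\mu_{w\to u}$, so some $c_{w\to u}$ is negative. Repeating this gives an infinite walk along which $\ell$ strictly decreases. This is impossible in a finite graph.

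(2) Let $v$ maximize $\ell$, and choose $u$ with $\mu_{u\to v}>0$. If $c_{v\to u}=0$, then $\ell_v=\mu_{u\to v}<c_{u\to v}=\ell_u$, a contradiction.

(3) If $\ell_v=0$, then $c_{v\to u}=\mu_{u\to v}=0$ for every neighbor $u$. Hence $\ell_u=c_{u\to v}+\mu_{v\to u}=0$. □

Let $B_{s,\delta}$ be the Bethe functional of $G_{s,\delta}$. For $s\in(0,1)$, the point $b$ is stationary for $B_{s,0}$, with cavity distributions $h_{u\to v}=b_u$ and value $0$. Fix $\delta>0$ and put

$$U(s)=\max_{p\ge b}B_{s,\delta}(p).$$

Let $p$ attain this maximum, for some $s\in(0,1)$. We have $p_v<1$ by the first step in the proof of Fact 2. We also have $p_v>b_v$, since if $p_v=b_v$ then supermodularity gives $\partial_vB_{s,\delta}(p)\ge\partial_vB_{s,\delta}(b)=\delta>0$.

So $p$ is stationary, and Lemma 4(1) applies to $p$ and $b$. It shows that the mean $m_{u\to v}$ of $\xi_u$ under the cavity distribution of $p$ is nonnegative.

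The function $U$ is locally Lipschitz on $(0,1)$. Wherever it is differentiable, we may differentiate with the optimal marginals and couplings held fixed. This gives

$$U'(s)=\sum_{e=uv}\frac{\rho_em_{u\to v}m_{v\to u}}{1+s\rho_em_{u\to v}m_{v\to u}}\ \ge0 .\tag{5}$$

By upper semicontinuity at $s=1$, and since $\Phi(G_1)=0$, we obtain

$$0\le U(s)\le U(1)\le\delta|V|.\tag{6}$$

### 3.1 Part 1

Letting $\delta\to0$ in (6) shows that $B_{s,0}(p)\le0$ for $p\ge b$. Switching all vertices gives the same bound for $p\le b$. For arbitrary $p$, supermodularity gives

$$B_{s,0}(p)\le B_{s,0}(p\vee b)+B_{s,0}(p\wedge b)\le0.$$

### 3.2 Part 2

Supermodularity and Part 1 give $\Phi(G_{s,\delta})=U(s)\le\delta\sum_v(p_v-b_v)$. So it suffices to find $s$ with $\sum_v(p_v-b_v)\le\theta|V|$. By (6), there is an $s\in[1-\eta,1-\eta/2]$ with $U'(s)\le2\delta|V|/\eta$.

For this $s$, all edge factors lie in $[\eta/2,C]$. So there are constants $C_1$ and $\kappa<1$, depending only on $\eta,\Gamma,\Delta$, such that

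$$\ell_v\le C_1,\qquad \kappa_{u\to v}\le\min(\kappa,\,C_1\rho_e),\qquad \sum_{e=uv}\rho_ec_{u\to v}c_{v\to u}\le C_1\delta|V| .\tag{7}$$

The last bound follows from (5), because $m_{u\to v}$ and $c_{u\to v}$ are comparable when log-odds are bounded.

Call an edge *bad* if $\rho_ec_{u\to v}c_{v\to u}>\tau$, where $\tau=(1-\kappa)\theta^2/(16\Delta C_1)$. By (7) there are at most $C_1\delta|V|/\tau$ bad edges.

Assume $\delta\le\theta/4$, and let $v$ have $\ell_v\ge\theta/2$. Some neighbor $u$ has $\mu_{u\to v}\ge\theta/(4\Delta)$, and so $\rho_ec_{u\to v}\ge\theta/(4\Delta C_1)$. If this edge is not bad, then $c_{v\to u}\le(1-\kappa)\theta/4$, and

$$\ell_v=c_{v\to u}+\mu_{u\to v}\le(1-\kappa)\theta/4+\kappa\ell_u .$$

It follows that $\ell_u\ge\ell_v+(1-\kappa)\theta/4$.

Since $\ell\le C_1$, this step can be repeated only a bounded number of times. Every vertex with $\ell_v\ge\theta/2$ is therefore within bounded distance of a bad edge, with a bound that does not depend on $\delta$. For small enough $\delta$ there are at most $\theta|V|/2$ such vertices. Since $p_v-b_v\le\min(1,\ell_v)$, we get $\sum_v(p_v-b_v)\le\theta|V|$. □

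## 4 Proof of Lemma 2

**Part 3.** If $z\in\{\pm1\}$ is a function of a single noise $L$, then

$$\mathbf E[Lz]\le\mathrm{Ent}(z),$$

with equality when $z$ is an increasing threshold function of $L$. To see this, write $2L=\ln(\omega/(1-\omega))$ with $\omega$ uniform, and use $\int_{1-p}^1\ln\frac{\omega}{1-\omega}\,d\omega=\mathrm{Ent}(p)$.

Let $z$ be a $\pm1$-valued guide, and condition on the times. The earlier spins are functions of the earlier noises. The chain rule for entropy therefore gives

$$\sum_v\mathbf E[L_vz_v]\le\sum_v\mathrm{Ent}(z_v\mid\text{earlier noises})\le\mathrm{Ent}(z).$$

The Gibbs variational principle now gives $P(z)\le\ln Z$.

Equality holds for the guide $z^*$ that samples each spin from its Gibbs distribution given the earlier spins, by thresholding $L_v$.

In the ferromagnetic case, $\mathbf E_\tau z_v^\tau=y_v$ and $\mathbf E_\tau|z_u^\tau-z_v^\tau|=|y_u-y_v|$. Hence $P(y)=\mathbf E_\tau P(z^\tau)$.

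**Parts 1 and 2.** Start from $y^0=0$ and iterate

$$y_v^{j+1}=\mathrm{clip}_{[-1,1]}\Big(y_v^j+\frac{\gamma_v^j}{\sqrt k}\Big),\qquad \gamma_v^j=\mathbf E\Big[a_v+L_v-\sum_{e=uv}J_e\operatorname{sgn}(y_v^j-\varepsilon_ey_u^j)\ \Big|\ \mathcal F_v\Big],$$

with $\operatorname{sgn}0=0$. Let $y^G$ be the average of $y^0,\dots,y^{k-1}$.

In the Hilbert space $\bigoplus_vL^2(\mathcal F_v)$, the vector $\gamma^j$ is a supergradient of the concave function $P$ at $y^j$, and $\|\gamma^j\|^2\le C|V|$. Clipping is the projection onto the set of guides. Therefore

$$\|y^{j+1}-z^*\|^2\le\|y^j-z^*\|^2-\frac2{\sqrt k}\big(P(z^*)-P(y^j)\big)+\frac{C|V|}k .$$

Summing over $j$ and using concavity gives $P(y^G)\ge\ln Z-C|V|/\sqrt k$.

Since the times and noises are independent, taking a conditional expectation given $\mathcal F_v$ creates no dependence on new vertices. By induction, $y_v^j$ is a function of the ball of radius $j$ at $v$ and of the times and noises in it. Assign to $\varphi(v)$ the terms of $P$ at $v$ and half of the terms on the incident edges, splitting $a_0$ in the same way. This gives the local formula.

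Switching $v$ and negating $L_v$ negates $y_v^j$ and leaves the other coordinates unchanged. The law of $L_v$ is symmetric, so the value is unaffected. If the girth exceeds $2k+3$, a covering map is an isomorphism on balls of radius $k+1$. This proves Part 2.

**Part 4.** By Parts 1–3, every $N$-cover $G'$ of $G$ satisfies

$$\ln Z(G')\ge P(y^{G'})=N\,P(y^G)\ge N\big(\ln Z(G)-\epsilon_1|V|\big).$$

Compare this with Fact 4, and let $N\to\infty$. □

## 5 Proof of Lemma 3

### 5.1 The phases of $F$

In this subsection $F$ is switched so that it is ferromagnetic. Then $\sigma$ acts on phases and reverses their order.

If $p$ and $q$ are phases, supermodularity shows that $p\vee q$ is also a phase. Apply Lemma 4(3) to $p\vee q$ and $p$. Either $q\le p$, or $q>p$ in every coordinate. So the phases form a compact chain $\mathcal P$.

Since $H$ is broken, $\sigma$ has no fixed point in $\mathcal P$. Thus $\mathcal P$ splits into the compact sets $\mathcal P^+=\{p:p>\sigma p\}$ and $\mathcal P^-=\sigma\mathcal P^+$. Put $p^+=\min\mathcal P^+$ and $p^-=\sigma p^+=\max\mathcal P^-$.

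For two families $h,h'$ of cavity distributions on $F$, define

$$D(h,h')=\sum_{e=uv}\ln\frac{(h_{u\to v}^{\mathsf T}A_eh_{v\to u})\,(h'^{\mathsf T}_{u\to v}A_eh'_{v\to u})}{(h_{u\to v}^{\mathsf T}A_eh'_{v\to u})\,(h'^{\mathsf T}_{u\to v}A_eh_{v\to u})}.$$

This quantity is unchanged by switching. For phases, we write $D(p,q)$ for its value on their cavity distributions. We set $D=D(p^+,p^-)$.

As a function of the two log-odds, $\ln h^{\mathsf T}A_eh'$ has a positive mixed derivative, namely the covariance of the two spins. By Lemma 4(1), ordered phases have ordered cavity distributions. So each term of $D(p,q)$ is the integral of this positive function over a rectangle, and the rectangles grow as $p$ and $q$ move apart. Together with Lemma 4(2), this gives

$$D(p,q)\ge0\ \text{ for all phases},\qquad D(p,q)\ge D>0\ \text{ for }p\in\mathcal P^+,\ q\in\mathcal P^-.\tag{8}$$

We also need a correlation estimate. Its proof uses the relation between the Bethe Hessian and non-backtracking walks, due to Watanabe and Fukumizu [WF09].

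**Lemma 5.** *Let $\rho_e$ be the correlations in (2) for a phase of $F$. The sum of $\prod_e\rho_e^2$ over the non-backtracking walks of length $R$ in $F$ tends to $0$ as $R\to\infty$.*

*Proof.* Define $(Ta)_{u\to v}=\sum\rho_{wu}a_{w\to u}$, summed over the edges into $u$ other than the reverse of $u\to v$. Since $\max_e\rho_e<1$, it suffices to show that $T$ has spectral radius at most $1$.

Otherwise, Perron–Frobenius gives $s\in(0,1)$ and a nonzero $a\ge0$ with $sTa=a$. In the coordinates $\phi_v=\mathbf E_{p_v}\xi_v$, the second-order term of $B_{t,0}$ at the phase is $-\frac12\mathcal Q_t(\phi)$, where

$$\mathcal Q_t(\phi)=\sum_v\phi_v^2+\sum_{e=uv}\Big(\frac{\phi_u^2+\phi_v^2-2t\rho_e\phi_u\phi_v}{1-t^2\rho_e^2}-\phi_u^2-\phi_v^2\Big).$$

By Lemma 1(1), $\mathcal Q_t$ is nonnegative for all $t\in(0,1)$.

Take $\phi_v=\sum_us\rho_{uv}a_{u\to v}$, so that $\phi_v=a_{v\to u}+s\rho_{uv}a_{u\to v}$ for every edge $uv$. At $t=s$, the term for $e=uv$ equals $-s\rho_e(\phi_ua_{v\to u}+\phi_va_{u\to v})$. Hence $\mathcal Q_s(\phi)=0$. Moreover,

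$$\frac{d}{dt}\mathcal Q_t(\phi)\Big|_{t=s}=-2\sum_{e=uv}\rho_ea_{u\to v}a_{v\to u}.$$

This is negative by Lemma 4(2), applied with $\ell=\phi$ and $c=a$. So $\mathcal Q_t(\phi)<0$ for $t$ slightly larger than $s$, a contradiction. □

### 5.2 Part 1

Let $B(p,h)$ be the expression obtained from $B(p)$ by substituting a fixed family $h$ into Fact 1. Thus $B(p)=\inf_hB(p,h)$. We choose $h(p)$ as follows.

Let $\mathcal U$ be a small open neighborhood of $\mathcal P$. For $p\in\mathcal U$, let $h(p)$ be the minimizer, so that $B(p,h(p))\le\Phi(F)$. Give $p$ the sign of a nearest phase. By continuity and (8), we can choose $\mathcal U$ so that all $p,q\in\mathcal U$ satisfy

$$D\big(h(p),\sigma h(q)\big)\ge D\cdot\mathbf 1[p\text{ and }q\text{ have the same sign}]-\epsilon/3 .\tag{9}$$

Outside $\mathcal U$ we have $B\le\Phi(F)-2\zeta$ for some $\zeta>0$. By compactness, we can choose $h(p)$ there from a finite set so that $B(p,h(p))\le\Phi(F)-\zeta$. Give these $p$ the sign $+$. All the chosen families lie in a compact set, so the quantities $D(h(p),\sigma h(q))$ are bounded in absolute value by some $C_2$.

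Apply Fact 4 with a vector $p_a$ and the family $h(p_a)$ in each gadget $a$. It gives

$$\frac1N\ln\mathbf EZ(G)\le O\Big(\frac{m\ln N}N\Big)+\max_{(p_a)}\Big(\sum_aB\big(p_a,h(p_a)\big)-\eta\sum_{aa'\in E(Q)}D\big(h(p_a),\sigma h(p_{a'})\big)\Big).$$

A gadget with $p_a\notin\mathcal U$ loses $\zeta$ in the first sum. It can spoil (9) on three edges of $Q$, each by at most $C_2+D$. So for $\eta\le\zeta/(3C_2+3D)$ such gadgets do not help.

The signs define a bipartition of $Q$, which leaves at least $u(Q)$ edges uncut. The maximum is therefore at most $m\Phi(F)-\eta D\,u(Q)+\eta\epsilon m/2$. Taking $N$ large proves Part 1.

### 5.3 Part 2

Fix an optimal cut of $Q$. Give the gadgets on one side the phase $p^+$ and those on the other side the phase $p^-$. Let $b_v$ be the resulting marginal at each vertex $v$ of $G$.

Call an edge of $G$ a *defect* if it is external and belongs to an uncut edge of $Q$. Let $G'$ be $G$ without the defects.

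Project the $p^+$ gadgets to $F$ in the natural way, and the $p^-$ gadgets by composing with $\sigma$. This map sends edges of $G'$ to edges of $F$, is injective on the edges at each vertex, and pulls $p^+$ back to $b$. In particular, $G'$ can be switched to be ferromagnetic.

Substitute (1) into the weight of a configuration, using the messages of each gadget's own phase. An edge of $G'$ contributes the same factor as in (2).

Now consider a defect $uv$. Let $h,h'$ be the cavity distributions at its two ends, and let $z,z'$ be the values of $z_e$ in the two gadgets. Its factor, $A_e$ divided by the two messages, has mean $h^{\mathsf T}A_eh'/(zz')$ under $b_u\otimes b_v$. The quantity $mN\Phi(F)$ accounts for $1/\sqrt{zz'}$ of this. The logarithms of the remaining factors $h^{\mathsf T}A_eh'/\sqrt{zz'}$ add up to $-\eta ND$ for each uncut edge of $Q$. Thus

$$Z(G)=e^{mN\Phi(F)-\eta ND\,u(Q)}\;\mathbf E_{x\sim\otimes_v b_v}\Big[\prod_{e=uv\in G'}(1+\rho_e\xi_u\xi_v)\prod_{\text{defects }uv}W_{uv}(x_u,x_v)\Big],\tag{10}$$

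where each $W_{uv}$ has mean $1$ under $b_u\otimes b_v$ and satisfies the bounds of Fact 3. It remains to bound the expectation from below by $e^{-\epsilon\eta Nm}$.

Fix a large $R$. Call an external edge *isolated* if the ball of radius $2R+2$ around it is a tree and contains no endpoint of another external edge.

Expose this ball one slot at a time. Each new slot is reserved with probability $O(\eta)$, and each step closes a cycle with probability $O_R(1/N)$. By Markov's inequality, with probability at least $0.9$, at most $C_R(\eta+1/N)\eta Nm$ external edges are not isolated. Replace $W_{uv}$ by $1$ for the defects among them. By Fact 3 this costs a bounded factor for each.

Let $S$ be the set of endpoints of the isolated defects. We claim that for every $\omega\in\{0,1\}^S$,

$$\mathbf E\Big[\mathbf 1[x_S=\omega]\prod_{e=uv\in G'}(1+\rho_e\xi_u\xi_v)\Big]\ge e^{-\epsilon_R|S|}\prod_{v\in S}b_v(\omega_v),\tag{11}$$

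where $\epsilon_R\to0$ as $R\to\infty$.

The left side is the partition function of a ferromagnet. By Fact 5, it suffices to exhibit marginals with a large enough Bethe value.

The balls of radius $R$ in $G'$ around the vertices of $S$ are disjoint, non-adjacent trees. On the ball around $v$, the weights $\prod_u b_u\prod_e(1+\rho_e\xi\xi')$ define a Markov chain with marginals $b$. We use the marginals of this chain conditioned on $x_v=\omega_v$. Outside the balls we use $b$. The contributions are as follows.

- The Bethe functional is exact on trees, so the ball around $v$ contributes $\ln b_v(\omega_v)$.
- Vertices and edges that meet no ball contribute $0$.
- Consider an edge leaving the ball at a vertex $u$. The conditional mean of $\xi_u$ is $\phi_u=\xi_v(\omega_v)\prod\rho_e$, with the product over the path from $v$ to $u$. The edge term is smooth near $b$, and both it and its gradient vanish at $b$. So for large $R$ this edge contributes at least $-C\phi_u^2$.

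The paths from $v$ map injectively to non-backtracking walks in $F$. By Lemma 5, the total loss for each ball tends to $0$ as $R\to\infty$. This proves (11).

Multiply (11) by $\prod W_{uv}(\omega_u,\omega_v)$ and sum over $\omega$. Since each $W_{uv}$ has mean $1$ and $|S|=O(\eta Nm)$, the logarithm of the expectation in (10) is at least

$$-C\big(\epsilon_R+C_R(\eta+1/N)\big)\eta Nm .$$

Choosing $R$ large, then $\eta$ small, then $N$ large completes the proof. □

## A Uniqueness

We prove Theorem 3. A stationary point of $B$ on $\widetilde H$ lifts to a solution of the tree recursion (1), and hence to a Gibbs measure on the universal covering tree of $H$ with the lifted marginals. Its image under $\sigma$ gives another such measure. If the Gibbs measure is unique, the two have the same marginals. Every phase of $\widetilde H$ is then $\sigma$-invariant, and $H$ is unbroken.

Now let $H$ consist of a triangle $X$ joined completely to an independent set $Y$ of size five, with the hardcore interaction at fugacity $\lambda$. Every edge of $\widetilde H$ joins the two sheets. In terms of cavity odds, stationarity reads

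$$r_{u\to v}=\lambda\prod_{w\ne v}(1+r_{w\to u})^{-1},\tag{12}$$

where $w$ ranges over the other neighbors of $u$.

**The tree is non-unique.** All degrees lie between $3$ and $7$. For large $\lambda$, the map (12) therefore preserves the set where $r\in[\lambda/2,\lambda]$ on edges leaving one sheet and $r\in[0,4/\lambda]$ on edges leaving the other. By Brouwer's theorem this set contains a fixed point. It and its image under $\sigma$ give two different Gibbs measures.

**The system is unbroken.** On the polytope $\{p\ge0:\ p_u+p_v\le1\text{ on edges}\}$ we have $B(p)=(\ln\lambda)\sum_vp_v+O(1)$.

Let $t$ be the largest value of $p$ on one copy of $X$. Then $p$ sums to at most $3t+5(1-t)$ on that copy together with the opposite copy of $Y$. The linear term is therefore maximized only by occupying both copies of $Y$. So as $\lambda\to\infty$, every phase has $p_v\to1$ on both copies of $Y$.

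As in Section 5.1, the phases form a chain. An automorphism of $H$ has finite order and preserves the order of this chain, so it fixes every phase. Hence the three cavity odds entering a vertex of $Y$ have a common value $r$.

The odds at that vertex are $\lambda/(1+r)^3$, which tend to infinity. So $1+r\le\lambda^{1/3}$, and the cavity odds leaving $Y$ are at least $\lambda^{1/3}$. By (12), the cavity odds leaving $X$ are at most $\lambda\cdot\lambda^{-4/3}=\lambda^{-1/3}$.

For two phases, let $d_X$ and $d_Y$ be the largest differences of $\ln r$ on edges leaving $X$ and leaving $Y$. By (12),

$$d_Y\le2\lambda^{-1/3}d_X,\qquad d_X\le5d_Y+2\lambda^{-1/3}d_X .$$

For large $\lambda$ both vanish. The phase is unique, and hence $\sigma$-invariant. □

## B Basic Properties of the Bethe Functional

*Proof of Fact 1.* We have

$$\Psi_e(p,q)+\mathrm{Ent}(p)+\mathrm{Ent}(q)=\max_\pi\big(\mathbf E_\pi\ln A_e+\mathrm{Ent}(\pi)\big).$$

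The right side is minus the convex conjugate of $(s,t)\mapsto\ln\sum_{x,y}A_e(x,y)e^{sx+ty}$. This gives the stated formula.

Since $A_e$ has at least three positive entries, this log-sum is strictly convex. The minimizer is therefore unique and smooth in the interior of the domain. There the Hessian of the right side is minus the inverse of the covariance matrix of the optimal coupling.

For a ferromagnetic edge the covariance is positive, so the mixed derivative of $\Psi_e$ is positive. The domain is then a square or a triangle closed under $\vee$ and $\wedge$, and $\Psi_e$ is continuous on it. Integrating over rectangles proves supermodularity, as in [KKL12]. □

*Proof of Fact 2.* We exclude three kinds of boundary point.

1. Suppose $b_v=1$. Lower it to $1-t$ and use product couplings on the incident edges.
2. Suppose $b_v=0$. By the first case, each neighbor has spin $0$ with positive probability. On each incident edge move mass $t$ from $(0,0)$ to $(x_v,x_u)=(1,0)$. The mutual informations are $O(t)$.
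3. Suppose $A_e(1,1)=0$ and $b_u+b_v=1$. Lower $b_u$ by $t$, which puts mass $t$ on the empty cell $(0,0)$ of this edge.

In each case $B$ increases by at least $t\ln(1/t)-O(t)$, which is positive for small $t$. So $b$ is interior.

By Fact 1, $\partial\Psi_e/\partial p_v$ is the log-odds of $b_v$ minus the log-odds of $h_{v\to u}$, which equals the log-odds of $M_{u\to v}$. Stationarity therefore gives the first identity in (1). The second is the marginal of the optimal coupling $\pi_e$.

It follows that

$$\frac{\pi_e}{b_u\otimes b_v}=\frac{z_eA_e}{M_{v\to u}M_{u\to v}}.$$

The left side equals $1+\rho_e\xi_u\xi_v$, where $\rho_e$ is the correlation coefficient of $\pi_e$. This gives (2), with the constant $\prod_vz_v/\prod_ez_e$. Evaluating $B$ at $b$ identifies that constant with $e^\Phi$.

Finally, the message odds are at most $C$, so the cavity odds are at most $C$. This in turn bounds the message odds from below, and all the stated bounds follow. □

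*Proof of Fact 3.* Setting the spin of a vertex to $0$ decreases the weight of a configuration by at most a bounded factor. So in the system without $e$, an endpoint of $e$ has spin $0$ with probability bounded away from zero. Adding $e$ multiplies $Z$ by the expectation of $A_e$ in that system. This expectation is bounded above and away from zero, and it is linear in $A_e$. □

*Proof of Fact 4.* Group the configurations by the fractions $p_v$ of spin $1$ among the copies of each $v$. There are at most $(N+1)^{|V|}$ groups, and each has at most $e^{N\sum_v\mathrm{Ent}(p_v)}$ members.

For a fixed configuration, the spin sequences on the different lists of slots are independent. A given sequence $(x_i)$ on the slots of $(v,e)$, with the correct number of ones, has probability

$$\binom N{p_vN}^{-1}\le(N+1)\,e^{N\,\mathrm{KL}(p_v\|h_{v,e})}\prod_ih_{v,e}(x_i).$$

Summing over all sequences gives a factor $h^{\mathsf T}Ah'$ for each joined pair of slots. For a random cover, take the infimum over $h$ using Fact 1. □
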